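\documentclass[12pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\En}{\mathrm{E}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Cc}{\mathrm{C}_0^\infty}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
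\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Parabolic operators degenerating in space and time]{The Kato Square Root Problem and Riesz Transforms for Parabolic Operators Degenerating in Space and Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Kato square root problem for parabolic operators with complex measurable coefficients whose degeneracy depends on both space and time. At each time, the weight is assumed to be in $A_2(\R^n)$ and to satisfy the usual balance condition, with uniform constants. We prove that the square root estimate holds for the operator and its adjoint if and only if the weight is doubling in time on the intrinsic cylinders of the equation. No Muckenhoupt condition in time is needed, and the result covers operators for which the hidden coercivity argument is unavailable. For real coefficients, we also prove that the full parabolic Riesz transform, including its half-order time derivative, is of weak type $(1,1)$ and bounded on $\Lp^p$ for $1<p\le2$.
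\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the square root of the operator
\[
\cH:=\partial_t-v^{-1}\dv(A\nabla),\qquad (x,t)\in\R^n\times\R,
\]
in $\Lp^2_\mu$, where $\dd\mu=v(x)\dd x\dd t$ and $\nabla$, $\dv$ act in $x$. The matrix $A=A(x,t)$ is complex and measurable. It is elliptic relative to a weight $\omega=\omega(x,t)$ \emph{that may depend on time}:
\begin{equation}\label{eq:ell}
|A\xi\cdot\zeta|\le M\omega|\xi||\zeta|,\qquad \re(A\xi\cdot\bar\xi)\ge\nu\omega|\xi|^2\qquad(\xi,\zeta\in\C^n).
\end{equation}
Both $v$ and $\omega$ are locally integrable and positive almost everywhere. The existing square root theory \cite{AEN25,Baa26} is the case $\omega(x,t)=v(x)\in A_2(\R^n)$.

Put $\omega_t=\omega(\cdot,t)$. To a cube $Q\subset\R^n$ of side length $r_Q$ we attach a diffusion rate and a clock,
\[
V_Q(t):=\frac{\omega_t(Q)}{r_Q^2\,v(Q)},\qquad \theta_Q(I):=\int_IV_Q(t)\dd t .
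\]
Our \textbf{standing assumptions} are that, for some $K\ge1$, $\delta>0$, almost every $t$ and all cubes $P\subset Q$,
\begin{gather}
v(2Q)\le Kv(Q),\qquad[\omega_t]_{A_2(\R^n)}\le K,\tag{W1}\label{W1}\\
V_Q(t)\le K(r_P/r_Q)^\delta\,V_P(t).\tag{W2}\label{W2}
\end{gather}
Condition \eqref{W2} is a form of the Chanillo--Wheeden balance condition \cite{CW85}, and it is automatic when $\omega=v$. Neither assumption relates different times. The condition that does is the following one: there is $K'$ such that, for all cubes $Q$ and all bounded intervals $I$,
\begin{equation}\tag{D}\label{D}
\theta_Q(I)\le1\quad\Longrightarrow\quad\theta_Q(2I)\le K'.
\end{equation}
Under \eqref{W1} and \eqref{W2} alone, $\cH$ is injective and maximal accretive in $\Lp^2_\mu$, with adjoint $\cH^\star=-\partial_t-v^{-1}\dv(A^\star\nabla)$. The parabolic gradient and the energy space are
\[
\D u:=\big((\omega/v)^{1/2}\nabla u,\,D_t^{1/2}u\big),\qquad \En:=\{u\in\Lp^2_\mu:\D u\in\Lp^2_\mu\}.
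\]
We write $\|\cdot\|$ for the norm of $\Lp^2_\mu$ and $\|\cdot\|_\omega$ for that of $\Lp^2(\omega\dd x\dd t)$.

\begin{thm}\label{thm:main}
Let $n\ge1$ and assume \eqref{W1} and \eqref{W2}.
\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=2pt]
\item\label{P1}\textbf{Square root estimate:} If \eqref{D} holds, then for every $A$ satisfying \eqref{eq:ell} we have $\dom(\sqrt\cH)=\dom(\sqrt{\cH^\star})=\En$ and
\[
\|\sqrt\cH\,u\|\approx\|\nabla u\|_\omega+\|D_t^{1/2}u\|\approx\|\sqrt{\cH^\star}\,u\|\qquad(u\in\En).
\]
\item\label{P2}\textbf{Necessity of \eqref{D}:} Suppose that, for one matrix $A$ satisfying \eqref{eq:ell},
\[
\|\nabla u\|_\omega\le C\|\sqrt\cH\,u\|\ \text{ on }\dom(\cH),\qquad
\|\nabla u\|_\omega\le C\|\sqrt{\cH^\star}\,u\|\ \text{ on }\dom(\cH^\star).
\]
Then \eqref{D} holds. It also holds if $\sqrt\cH$ and $\sqrt{\cH^\star}$ have the same domain and $\|\sqrt\cH\,u\|\approx\|\sqrt{\cH^\star}\,u\|$ there.
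\item\label{P3}\textbf{Real coefficients:} If \eqref{D} holds and $A$ is real, then the Riesz transform $\cR_\cH:=\D\cH^{-1/2}$ is bounded from $\Lp^1_\mu$ to $\Lp^{1,\infty}_\mu$, and on $\Lp^p_\mu$ for $1<p\le2$.
\end{enumerate}
The constants in \ref{P1} and \ref{P3} depend only on $n,M,\nu,K,\delta,K'$ and $p$.
\end{thm}

Thus the square root property does not depend on $A$, and it is decided by a doubling condition on the weight. Here are some cases.
\begin{enumerate}[label=$\blacklozenge$,leftmargin=*,itemsep=2pt]
\item Let $v\in A_2(\R^n)$ and $\omega=m(t)v(x)$. Then $V_Q=m/r_Q^2$, and \eqref{D} says exactly that $m$ is doubling. The estimate in \ref{P1} holds for $m=|t|^\alpha$ with any $\alpha>-1$. It fails for $\partial_t-(1+t_+)\Delta$.
\item Let $v=1$ and let $\omega_t$ be uniformly in $A_2(\R^n)\cap A_{1+2/n}(\R^n)$. Then \eqref{W2} follows from the openness of the $A_p$ condition, and \eqref{D} holds if the weights $\omega(x,\cdot)$ are uniformly doubling. This includes weights that are also uniformly $A_2$ in time, as in the regularity theory of Chiarenza and Serapioni \cite{CS84}.
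\item The degeneracy may move. Let $v=1$ and $\omega=|x-X(t)|^\alpha$ with $0<\alpha<1$, where $|X(t)-X(s)|\le C|t-s|^{1/(2-\alpha)}$. Here $V_Q(t)\approx r_Q^{-2}(r_Q+|x_Q-X(t)|)^\alpha$, with $x_Q$ the center of $Q$. If $\theta_Q(I)\le1$, then $|I|\lesssim r_Q^{2-\alpha}$, so $X$ moves by $O(r_Q)$ on $2I$ and \eqref{D} follows. The weights $\omega(x,\cdot)$ need not be uniformly doubling, as $X(t)=t_+^{1/(2-\alpha)}e_1$ shows.
\end{enumerate}

All hypotheses are invariant under $t\mapsto-t$, so every statement about $\cH$ has a counterpart for $\cH^\star$. Duality then gives the following.

\begin{cor}\label{cor:reverse}
If \eqref{D} holds and $A$ is real, then $\|\sqrt\cH\,u\|_{\Lp^p_\mu}\lesssim\|\D u\|_{\Lp^p_\mu}$ for $2\le p<\infty$ and $u\in\Cc(\R^{n+1})$.
\end{cor}

Sections~\ref{s2} and~\ref{s3} set up the geometry and the operator. Section~\ref{s4} contains the approximation theorem on which the proof rests. Points \ref{P1}, \ref{P2} and \ref{P3} are proved in Sections~\ref{s5}, \ref{s6} and~\ref{s7}, and Corollary~\ref{cor:reverse} in Section~\ref{s8}. Section~\ref{s9} lists what remains open.

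The parabolic square root theorems of \cite{Nys16,AEN20,AEN25} start from Kaplan's hidden coercivity \cite{Kap66}: one tests the equation against $(1+\eps H_t)u$, where $H_t$ is the Hilbert transform in time. The kinetic theorem of \cite{Nys26} uses a regularized version of this device. In our setting $H_t$ need not act on $\En$. For $v=1$ and $\omega=m(t)$, testing with $\varphi(x/\eps)\rho(t)$ and using \cite{HMW73} shows that it does so only if $m\in A_2(\R)$. There is also no fixed parabolic scaling, and no common change of time, since each cube has its own clock.

We replace these tools by one estimate, Proposition~\ref{prop:affine}. It approximates a function on each intrinsic cylinder by an affine function of $x$, with square-summable errors, in the spirit of Dorronsoro \cite{Dor85}. The errors are measured with the clock of the cylinder, and Lebesgue measure in time is recovered only afterwards, by summing over scales. This estimate gives the half-order time regularity of weak solutions, the principal part approximation and the lower square root bound. One reason to expect \eqref{D} is that doubling measures on the line correspond to quasisymmetric changes of variable, which preserve $\dot{\mathrm H}^{1/2}(\R)$ \cite{BA56}.

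We now describe earlier work. The elliptic Kato problem was solved in \cite{AHLMT02}, and for $A_2$ weights in \cite{CR15}. The parabolic problem was solved by Nystr\"om \cite{Nys16} for autonomous coefficients, by Auscher, Egert and Nystr\"om \cite{AEN20} for measurable ones, and by Ataei, Egert and Nystr\"om \cite{AEN25} for $\omega=v\in A_2(\R^n)$. Our reduction to a Carleson measure and our choice of test functions follow \cite{AHLMT02,AEN25}. For time-dependent weights, Harnack inequalities go back to \cite{CS84,GW91}, but we know of no earlier square root estimate.

The $\Lp^p$ theory for $p<2$ is due to Baadi, Egert and Kosmala \cite{BEK26} when $\omega=v=1$. Baadi \cite{Baa26} treats $\omega=v\in A_2(\R^n)$ in the spaces $\Lp^p(v^{p/2}\dd x\dd t)$, and that paper was our starting point. Its Section~8 asks for bounds with respect to $\mu$ itself (Question~7), and for the weak type $(1,1)$ of $D_t^{1/2}\cH^{-1/2}$, already when $\omega=v=1$ (Question~1). For real coefficients, both of these bounds are special cases of Point~\ref{P3}. The proof of that point uses the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS26}, developed further in \cite{CJLL26,Ouh26}. This handles local operators such as $\nabla$. The additional ingredient for $D_t^{1/2}$ is the Hardy-type inequality \eqref{eq:hardy}.

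\subsubsection*{\textbf{Notation}}
\begin{enumerate}[label=$\blacklozenge$,leftmargin=*,itemsep=0pt]
\item Cubes are half-open and parallel to the axes. A cylinder is a set $R=Q\times I$, and $\Lambda R:=\Lambda Q\times\Lambda I$ with concentric dilates. The factors of $R'$ and $R_0$ are called $Q',I'$ and $Q_0,I_0$.
\item Weights are identified with measures. We write $\av g_Q$ for the Lebesgue mean over a cube, $g_J$ for the Lebesgue mean in time over an interval, and $\cM$ for the maximal operator over cubes in $x$.
\item $\langle\cdot,\cdot\rangle$ is the inner product of $\Lp^2_\mu$. The norms of $\Lp^1_\mu$, $\Lp^2(\omega^{-1}\dd x\dd t)$, $\Lp^2(P,v)$ and $\Lp^2(\R^n,v)$ are $\|\cdot\|_1$, $\|\cdot\|_{1/\omega}$, $\|\cdot\|_{v,P}$ and $\|\cdot\|_v$. The product $\xi\cdot\zeta$ is bilinear.
\item Implicit constants depend on $n,M,\nu,K,\delta$, on $K'$ when \eqref{D} is assumed, and on parameters shown as subscripts.
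\end{enumerate}

\section{Preliminaries and basic assumptions}\label{s2}

Condition \eqref{D} is not used before Section~\ref{ss:cyl}.

\subsection{Weights}
We use the following facts about $w\in A_2(\R^n)$, all with constants depending only on $n$ and $[w]_{A_2}$; see \cite[Ch.~V]{Ste93} and \cite{Buc93}. The operator $\cM$ and the dyadic square function are bounded on $\Lp^2(w)$. There is $\eps>0$ such that $w^{1+\eps}\in A_2$, and for $S\subset Q$,
\begin{equation}\label{eq:Ainf}
\Big(\frac{|S|}{|Q|}\Big)^2\lesssim\frac{w(S)}{w(Q)}\lesssim\Big(\frac{|S|}{|Q|}\Big)^\eps,\qquad \av{|g|}_Q^2\lesssim\fint_Q|g|^2\dd w .
\end{equation}
All of this applies to $w^{-1}$ too. By \eqref{W2} and the doubling of $v$, there is $N$ such that
\begin{equation}\label{eq:V}
(r_Q/r_P)^\delta V_Q\lesssim V_P\lesssim(r_Q/r_P)^NV_Q\quad\text{and}\quad v(Q)\lesssim(r_Q/r_P)^Nv(P)\qquad(P\subset Q).
\end{equation}
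The next lemma is standard. Its proof is the interpolation argument of \cite{DR86}.

\begin{lem}\label{lem:LP}
Let $w\in A_2(\R^n)$. Let $\psi$ be supported in $[-\Lambda,\Lambda]^n$, with $\int\psi=0$, $|\psi|\le\Lambda$ and $\int|\psi(\cdot+y)-\psi|\le\Lambda|y|$. Put $\psi_Q=|Q|^{-1}\psi((\cdot-x_Q)/r_Q)$. Then
\[
\sum_{Q\text{ dyadic}}w(Q)\Big|\int g\,\psi_Q\dd x\Big|^2\le C(n,\Lambda,[w]_{A_2})\int|g|^2\dd w .
\]
\end{lem}

\begin{proof}
Let $E_j$ be Lebesgue averaging over the dyadic cubes of side $2^j$. Put $\Delta_j=E_{j-1}-E_j$ and $T_kg=\sum_{r_Q=2^k}\one_Q\int g\psi_Q$. On $\Lp^2(\mathrm dx)$ we have $\|T_k\Delta_j\|\lesssim2^{-|j-k|/2}$. For $j>k$, this is because only the $C2^k$-neighborhood of the boundaries of the cubes of side $2^{j-1}$ contributes. For $j\le k$, we may replace $\psi_Q$ by $\psi_Q-E_j\psi_Q$, whose squared $\Lp^2$ norm is $O(2^{j-k}/|Q|)$.

Since $|T_k\Delta_jg|\lesssim\cM\cM g$, these operators are uniformly bounded on $\Lp^2(w^{1+\eps})$. Interpolation with change of measure gives the bound $C2^{-c|j-k|}$ on $\Lp^2(w)$. Now write $g=\sum_j\Delta_j^2g$ and use Young's inequality for sequences and the dyadic square function.
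\end{proof}

\subsection{Estimates at a fixed time}

\begin{lem}\label{lem:slice}
Fix $t$ such that \eqref{W1} and \eqref{W2} hold, and let $z\in\mathrm W^{1,1}_{\mathrm{loc}}(\R^n)$ with $\nabla z\in\Lp^2(\omega_t)$. For a cube $P$, put
\[
X=\Big(\fint_P|z|^2\dd v\Big)^{1/2},\qquad G=r_P\Big(\fint_P|\nabla z|^2\dd\omega_t\Big)^{1/2},
\]
and let $\varsigma$ be either $v$ or $\omega_t$, normalized to a probability measure on $P$. There are structural constants $q>2$ and $\lambda\in(0,1)$ such that:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\|z-\av z_P\|_{\Lp^2(\varsigma)}\lesssim G$. In particular, $V_P(t)\|z-\av z_P\|_{v,P}^2\lesssim\int_P|\nabla z|^2\dd\omega_t$.
\item $\|z\|_{\Lp^q(\varsigma)}\lesssim X^\lambda(X+G)^{1-\lambda}$.
\item $\|z\|_{\Lp^2(\varsigma)}+r_P|\av{\nabla z}_P|\le\kappa G+C_\kappa X$ for every $\kappa>0$.
\item With $L_Qz(x):=\av z_Q+\av{\nabla z}_Q\cdot(x-x_Q)$,
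\[
\sum_{Q\text{ dyadic}}V_Q(t)\|z-L_Qz\|_{v,3Q}^2\lesssim\int|\nabla z|^2\dd\omega_t .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Divide $P$ into $2^{jn}$ congruent cubes $P'$. On $P'$, set $z_j=\av z_{P'}$ and $d_j=r_{P'}(\fint_{P'}|\nabla z|^2\dd\omega_t)^{1/2}$. The $\Lp^1$ Poincar\'e inequality and \eqref{eq:Ainf} give $|z_{j+1}-z_j|\lesssim d_j\lesssim2^{jn}G$. The norm $\|d_j\|_{\Lp^2(\varsigma)}$ equals $2^{-j}G$ for $\omega_t$, and by \eqref{W2} it is $O(2^{-j\delta/2}G)$ for $v$. Hence there are $q>2$ and $a>0$ such that
\[
\|d_j\|_{\Lp^q(\varsigma)}+\|z-z_j\|_{\Lp^q(\varsigma)}\lesssim2^{-aj}G .
\]
The case $j=0$ gives (a). Applying (a) on $P'$ gives $|z_j|\lesssim2^{jN}X+d_j$. So $\|z\|_{\Lp^q(\varsigma)}\lesssim2^{-aj}G+2^{jN}X$ for all $j\ge0$, and optimizing in $j$ gives (b).

The first term in (c) is handled by (b) and Young's inequality. For the second, take a cutoff in $P$ that equals $1$ outside the boundary layer $S$ of width $sr_P$. Integration by parts gives
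\[
r_P|\av{\nabla z}_P|\lesssim s^{-1}\av{|z|}_P+\big(\omega_t^{-1}(S)/\omega_t^{-1}(P)\big)^{1/2}G .
\]
Choose $s$ small, and then use \eqref{eq:Ainf} and the bound for the first term.

For (d), let $Q'=Q+r_Qe_i$. The affine function $L_{Q'}z-L_Qz$ has slope $\av{\nabla z}_{Q'}-\av{\nabla z}_Q$, and its value at $x_{Q'}$ is
\[
r_Q\int_0^1\big(\av{\partial_iz}_{Q+sr_Qe_i}-\av{\partial_iz}_Q\big)\dd s .
\]
Let $\widehat Q$ be the parent of $Q$. The slope of $L_{\widehat Q}z-L_Qz$ and its value at $x_{\widehat Q}$ are the means, over the children $Q'$ of $\widehat Q$, of the slope of $L_{Q'}z-L_Qz$ and of its value at $x_{Q'}$. Let $d_Q$ be the maximum of $\sup_{3Q}|L_{Q'}z-L_Qz|$ over $Q'=\widehat Q$ and the dyadic cubes $Q'\subset3Q$ of side $r_Q$. Lemma~\ref{lem:LP}, applied to differences of indicator functions of unit cubes, yields
\[
\sum_Qd_Q^2\,V_Qv(Q)=\sum_Qd_Q^2\,r_Q^{-2}\omega_t(Q)\lesssim\int|\nabla z|^2\dd\omega_t .
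\]
By Lebesgue differentiation, $|z-L_Qz|\le\sum_{P\subsetneq Q}d_P\one_P$ almost everywhere on $Q$, the sum being over dyadic $P$. The Cauchy--Schwarz inequality and \eqref{W2} give
\[
V_Q\|z-L_Qz\|_{v,Q}^2\lesssim V_Q\sum_{P\subset Q}\Big(\frac{r_Q}{r_P}\Big)^{\delta/2}d_P^2\,v(P)\lesssim\sum_{P\subset Q}\Big(\frac{r_P}{r_Q}\Big)^{\delta/2}d_P^2\,V_Pv(P).
\]
Sum over $Q$. The passage from $Q$ to $3Q$ costs only another sum of the terms $d_Q^2V_Qv(Q)$.
\end{proof}

\subsection{Parabolic energy space}
Let $\cV$ be the space of $u\in\Lp^2_\mu$ such that $u(t):=u(\cdot,t)\in\mathrm W^{1,1}_{\mathrm{loc}}(\R^n)$ for almost every $t$ and $\nabla u\in\Lp^2(\omega\dd x\dd t)$. It is a Hilbert space. Indeed, by Lemma~\ref{lem:slice}(c), a Cauchy sequence has a subsequence that converges in $\mathrm W^{1,1}_{\mathrm{loc}}(\R^n)$ for almost every $t$. The operator $D_t^{1/2}$ is the Fourier multiplier $|\tau|^{1/2}$, and the precise definition of the Hilbert space $\En$ is $\{u\in\cV:D_t^{1/2}u\in\Lp^2_\mu\}$.

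For $g\in\Lp^2_{\mathrm{loc}}(\R;\Lp^2(v))$ and $m\in\Z\cup\{\infty\}$, put
\[
[g]_m^2:=\iint_{|t-s|\le3\cdot2^m}\frac{\|g(t)-g(s)\|_v^2}{|t-s|^2}\dd s\dd t .
\]
Then $[u]_\infty^2=2\pi\|D_t^{1/2}u\|^2$ for $u\in\Lp^2_\mu$, and $[g]_m^2\lesssim2^m\|\partial_tg\|^2$.

\subsection{Intrinsic dyadic cylinders}\label{ss:cyl}
For the rest of this section we assume \eqref{D}.

\begin{lem}\label{lem:doubling}
Let $L,\Lambda\ge1$. If $\theta_Q(I)\le L$, then $\theta_Q(\Lambda I)\lesssim_{L,\Lambda}\theta_Q(I)$.
\end{lem}

\begin{proof}
By iteration it suffices to take $\Lambda=2$. By \eqref{W2}, $\theta_{sQ}(I)\le1$ for some $s=s(L)\geq 1$. So \eqref{D} and \eqref{eq:V} give $\theta_Q(2I)\lesssim_L1$. Now bisect $Q$ repeatedly, stopping at the first cubes $P$ (possibly $Q$ itself) with $\theta_P(I)\ge1$. By \eqref{eq:V}, these cubes partition $Q$ and satisfy $\theta_P(I)\lesssim L$. Therefore $\theta_P(2I)\lesssim_L1\le\theta_P(I)$, which means $\omega(P\times2I)\lesssim_L\omega(P\times I)$. Sum over $P$.
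\end{proof}

For $k\in\Z$, let $\cD_k$ be the family of cylinders $Q\times I$ where $I$ is a dyadic interval of length $2^k$ and $Q$ is a maximal dyadic cube with $\theta_Q(I)\ge1$. Put $\cD=\bigcup_k\cD_k$. By \eqref{eq:V}, $\cD_k$ is a partition of $\R^{n+1}$, and
\[
\theta_Q(I)\approx1,\qquad\omega(R)\approx r_Q^2v(Q)\qquad(R=Q\times I\in\cD).
\]
Since $\theta_Q(I)$ increases with $I$, the partition $\cD_k$ refines $\cD_{k+1}$. We write $R^j=Q^j\times I^j\in\cD_{k+j}$ for the ancestors of $R\in\cD_k$. By Lemma~\ref{lem:doubling}, $\theta_Q$ is uniformly doubling on subintervals of $9I$. Hence it is reverse doubling: for some $\eta\in(0,\frac12]$,
\begin{equation}\label{eq:rd}
\theta_Q(J)\lesssim(|J|/|J'|)^{2\eta}\,\theta_Q(J')\qquad(R\in\cD,\ J\subset J'\subset9I\text{ intervals}).
\end{equation}

\begin{lem}\label{lem:geom}
After decreasing $\eta$, the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=*]
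\item If $R\in\cD_k$, $R'\in\cD_{k'}$, $|k-k'|\le1$ and $\Lambda R\cap\Lambda R'\ne\emptyset$, then $r_Q\approx_\Lambda r_{Q'}$. Consequently $V_Q\approx_\Lambda V_{Q'}$, $\mu(R)\approx_\Lambda\mu(R')$, $\omega(R)\approx_\Lambda\omega(R')$, and there are at most $C_\Lambda$ such $R'$ for each $R$.
\item $2^{\eta j}r_Q\lesssim r_{Q^j}\le C^jr_Q$ for $R\in\cD$ and $j\ge0$.
\item Given $Q$ and $t$, there are boundedly many $I$ with $Q\times I\in\cD$ and $t\in3I$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $\Lambda\geq1$ and $r_{Q'}\le r_Q$. Then $Q'\subset3\Lambda Q$ and $I\subset5\Lambda I'$. Lemma~\ref{lem:doubling} and \eqref{eq:V} give
\[
1\lesssim_\Lambda\theta_Q(I')\lesssim_\Lambda\theta_{3\Lambda Q}(I')\lesssim(r_{Q'}/r_Q)^\delta\theta_{Q'}(I')\lesssim(r_{Q'}/r_Q)^\delta .
\]
(b) The upper bound follows from (a). For the lower bound, \eqref{eq:V} and \eqref{eq:rd} give $1\le\theta_Q(I)\lesssim(r_{Q^j}/r_Q)^N\theta_{Q^j}(I)\lesssim(r_{Q^j}/r_Q)^N2^{-2\eta j}$.

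(c) If $I,I'$ are two such intervals and $|I'|\le|I|$, then $I'\subset9I$, and \eqref{eq:rd} gives $|I'|\gtrsim|I|$.
\end{proof}

We write $R\sim R'$ if $R$ and $R'$ belong to the same $\cD_k$ and $3R\cap3R'\ne\emptyset$. Half a derivative in time controls averages against the clocks, in the following sense.

\begin{lem}\label{lem:trace}
Let $R\in\cD$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For every interval $J\subset3I$ and $g\in\Lp^2(J;\Lp^2(3Q,v))$,
\[
\int_J\|g(t)-g_J\|_{v,3Q}^2\dd\theta_Q(t)\lesssim\theta_Q(J)\iint_{J\times J}\Big(\frac{|t-s|}{|J|}\Big)^\eta\frac{\|g(t)-g(s)\|_{v,3Q}^2}{|t-s|^2}\dd s\dd t .
\]
\item Put $\cN_R(y)^2:=\iint_{3R}|y|^2(V_Qv+r_Q^{-2}\omega)\dd x\dd t$. For $y\in\En$ and $\kappa>0$,
\[
\cN_R(y)^2+\int_I|\av{\nabla y(t)}_Q|^2\,\omega_t(Q)\dd t\le\kappa\|\D y\|^2+C_\kappa|I|^{-1}\|y\|^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $J'$ run over $J$ and the intervals obtained from it by repeated bisection, and put $o(J')^2=\fint_{J'}\fint_{J'}\|g(t)-g(s)\|_{v,3Q}^2\dd s\dd t$. At Lebesgue points, telescoping gives
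\[
\|g(t)-g_J\|_{v,3Q}^2\lesssim\Big(\sum_{J'\ni t}o(J')\Big)^2\lesssim\sum_{J'\ni t}(|J|/|J'|)^\eta o(J')^2 .
\]
Integrate against $\theta_Q$, and use \eqref{eq:rd} and $\sum_{J'\ni s,t}|J'|^{\eta-2}\lesssim|t-s|^{\eta-2}$.

(b) By Lemma~\ref{lem:slice}(c) on $3Q$ and on $Q$, the left-hand side is at most $\frac\kappa2\|\nabla y\|_\omega^2+C_\kappa\int_{3I}\|y\|_{v,3Q}^2\dd\theta_Q$. Split $3I$ into $l$ equal intervals. By (a) and \eqref{eq:rd}, the last integral is $O(l^{-2\eta}\|D_t^{1/2}y\|^2+l|I|^{-1}\|y\|^2)$. Take $l$ large.
\end{proof}

\section{The parabolic operator \texorpdfstring{$\cH$}{H}: weak solutions and off-diagonal estimates}\label{s3}

\subsection{The operator}
In this subsection we do not assume \eqref{D}. We say that $u\in\cV$ \emph{has data} $(f,F)$ if $\|f\|+\|F\|_{1/\omega}<\infty$ and
\[
\partial_t(vu)=vf+\dv F\quad\text{in }\mathcal D'(\R^{n+1}).
\]
The functions $vu$, $vf$ and $F$ are locally integrable. Fix a smooth $\varphi$ with $0\le\varphi\le1$, compactly supported in $(-\frac12,\frac12)^n$ and equal to $1$ on $[-\frac14,\frac14]^n$. Put $\varphi^Q=\varphi((\cdot-x_Q)/r_Q)$.

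\begin{lem}\label{lem:local}
If $u$ has data $(f,F)$, $R$ is any cylinder and $\theta=\theta_Q(I)$, then
\[
r_Q^{-2}\|\one_Ru\|_\omega^2\lesssim\|\one_R\nabla u\|_\omega^2+\theta\big(|I|^{-1}\|\one_Ru\|^2+|I|\|\one_Rf\|^2\big)+\theta^2\|\one_RF\|_{1/\omega}^2 .
\]
\end{lem}

\begin{proof}
Let $m(t)$ be the mean of $u(t)$ for the measure $\varphi^Q\dd v$. By Lemma~\ref{lem:slice}(a), the left-hand side is $O(\|\one_R\nabla u\|_\omega^2+\theta\,v(Q)\sup_I|m|^2)$. By the equation, $m$ is absolutely continuous and $v(Q)|m'|\lesssim\int_Q|f|\dd v+r_Q^{-1}\int_Q|F|\dd x$. Use $\sup_I|m|\le\fint_I|m|+\int_I|m'|$ and the Cauchy--Schwarz inequality.
\end{proof}

Convolution in time need not be bounded on $\cV$, so the usual chain rule requires a proof. It is given in Appendix~\ref{appA}.

\begin{lem}\label{lem:chain}
Let $u$ have data $(f,F)$. Let $\Psi(z)=z$, or $\Psi(z)=(\re z-c)_+$ with $c\ge0$. Let $W$ be a real function in $\Cc(\R^{n+1})$, a real function of $t$ in $\Cc(\R)$, or a real constant. Then
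\[
\frac12\iint\partial_tW\,|\Psi(u)|^2\dd\mu+\re\langle f,W\Psi(u)\rangle=\re\iint F\cdot\overline{\nabla(W\Psi(u))}\dd x\dd t .
\]
\end{lem}

Take $W=1$ and $\Psi(z)=z$, and polarize. If $u$ and $\tilde u$ have data $(f,F)$ and $(\tilde f,\tilde F)$, we obtain
\begin{equation}\label{eq:polar}
\langle f,\tilde u\rangle+\langle u,\tilde f\rangle=\iint\big(F\cdot\overline{\nabla\tilde u}+\nabla u\cdot\overline{\tilde F}\big)\dd x\dd t .
\end{equation}
We define $\cH$ by declaring that $u\in\dom(\cH)$ and $\cH u=f$ when $u\in\cV$ has data $(f,A\nabla u)$.

\begin{prop}\label{prop:H}
Let $h>0$ and $\|f\|+\|F\|_{1/\omega}<\infty$. There is a unique $u=:U_h(f,F)\in\cV$ with data $(f-u/h,F+A\nabla u)$, and
\begin{equation}\label{eq:energy}
h^{-1}\|u\|^2+\|\nabla u\|_\omega^2\lesssim h\|f\|^2+\|F\|_{1/\omega}^2 .
\end{equation}
The operator $\cH$ is injective and maximal accretive, and $\re\langle\cH u,u\rangle\ge\nu\|\nabla u\|_\omega^2$. Moreover, $\cH^\star y=g$ if and only if $y\in\cV$ has data $(-g,-A^\star\nabla y)$.
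\end{prop}

\begin{proof}
On $\cV\times\Cc(\R^{n+1})$, the form $\langle u,\phi/h-\partial_t\phi\rangle+\iint A\nabla u\cdot\overline{\nabla\phi}$ is continuous in $u$ and coercive for the norm of $\cV$ when $u=\phi$. Lions' representation theorem \cite[Ch.~III]{Lio61} gives a solution. Identity \eqref{eq:polar} with $\tilde u=u$ gives \eqref{eq:energy}, uniqueness and the lower bound for $\re\langle\cH u,u\rangle$. Thus $\cH$ is maximal accretive. If $\cH u=0$, then $\nabla u=0$, and $u=0$ because $v(\R^n)=\infty$. By time reversal the backward operator is maximal accretive as well. It is contained in $\cH^\star$ by \eqref{eq:polar}, so it equals $\cH^\star$.
\end{proof}

When $\omega=v$, maximality shows that $\cH$ is the operator of \cite{AEN25,Baa26}. For $h>0$ and $k\in\Z$, set
\[
\E_h:=(1+h\cH)^{-1},\qquad Z_k:=2^{-k/2}(1-\E_{2^k}),\qquad\Theta_kF:=2^{-k/2}U_{2^k}(0,F).
\]
Then $\|\Theta_kF\|\lesssim\|F\|_{1/\omega}$. If $\Phi$ has data $(f,F)$, uniqueness gives
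\begin{equation}\label{eq:ident}
\Phi-\E_h\Phi=U_h(f,F-A\nabla\Phi),\qquad Z_k\Phi=2^{k/2}\E_{2^k}f+\Theta_k(F-A\nabla\Phi).
\end{equation}

Let $\psi(z)=z^{1/2}/(1+z)$. Every injective maximal accretive operator satisfies $\int_0^\infty\|\psi(h\cH)f\|^2\frac{\mathrm dh}h\approx\|f\|^2$ with absolute constants, and $\int_0^\infty\psi(h\cH)f\,\frac{\mathrm dh}h=\pi f$ as an improper integral; see \cite{McI86,Haa06}. Since $(1+h'\cH)\E_h$ is uniformly bounded for $h'\approx h$, the quadratic estimate can be discretized:
\begin{equation}\label{eq:mcintosh}
\sum_k\|\psi(2^k\cH)f\|^2\approx\|f\|^2,\qquad\sum_k\|Z_ku\|^2\approx\|\sqrt\cH\,u\|^2 .
\end{equation}
If $u\in\Lp^2_\mu$ and the second sum is finite, then $u\in\dom(\sqrt\cH)$. To see this, apply the estimate to $\E_hu$ and let $h\to0$.

\subsection{Off-diagonal estimates}

\begin{prop}\label{prop:OD}
Assume \eqref{D}. For every $L>1$ and $R\in\cD_k$,
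\begin{equation}\label{eq:OD}
\|\one_R\Theta_kF\|^2\lesssim_L\sum_{j\ge0}L^{-j}\|\one_{3R^j}F\|_{1/\omega}^2 .
\end{equation}
\end{prop}

\begin{proof}
The sets $3R^j$ increase to $\R^{n+1}$. After splitting $F$ into annuli, it suffices to show that $\|\one_R\Theta_kF\|^2\lesssim\exp(-\eps2^{\eta j})\|F\|_{1/\omega}^2$ for some $\eps>0$ when $F=0$ on $3R^j$.

We use an exponential weight. Let $h=2^k$ and $u=U_h(0,F)$. Let $\chi$ be a standard cutoff that equals $1$ on $R^j$ and is supported in $3R^j$. Put $W=\exp(\eps2^{\eta j}\chi)$ with $0<\eps\leq1$. If $R'\in\cD_k$ meets $3R^j$, then $r_{Q'}\lesssim2^{-\eta j}r_{Q^j}$ by Lemma~\ref{lem:geom}(a),(b). Hence on every $R'\in\cD_k$,
\[
r_{Q'}|\nabla W|+h|\partial_tW|\lesssim\eps W,
\]
and $W$ is comparable to a constant there. Let $Y=\iint W(h^{-1}|u|^2v+|\nabla u|^2\omega)<\infty$ and $B=\iint W|F|^2\omega^{-1}=\|F\|_{1/\omega}^2$. Lemma~\ref{lem:local}, applied on each $R'$, gives
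\[
\iint W^{-1}|\nabla W|^2|u|^2\omega\lesssim\eps^2(Y+B).
\]
Lemma~\ref{lem:chain} now yields $Y\lesssim(BY)^{1/2}+\eps(Y+B)$. For small $\eps$ we get $Y\lesssim B$, which is the claim.
\end{proof}

Suppose that $F$ is only locally in $\Lp^2(\omega^{-1})$, and that $\|\one_{3R^j}F\|_{1/\omega}$ grows at most exponentially in $j$ for each $R$. By \eqref{eq:OD}, we can define $\Theta_kF$ as the local limit of $\Theta_k(\one_BF)$ along balls $B$ increasing to $\R^{n+1}$, and \eqref{eq:OD} remains true. Since $\omega(3R^j)\le C^{j+1}\omega(R)$, this defines a $\C^n$-valued function $\gamma_k$ with
\begin{equation}\label{eq:gamma}
\gamma_k\cdot\xi:=-\Theta_k(A\xi)\quad(\xi\in\C^n),\qquad a_R:=\|\one_R\gamma_k\|^2\lesssim\omega(R)\quad(R\in\cD_k).
\end{equation}

\section{Affine approximation and half-order time regularity}\label{s4}

We assume \eqref{D}. For $u\in\cV$, define
\[
\xi_Q(t):=\av{\nabla u(t)}_Q,\qquad\xi_R:=\fint_I\xi_Q\dd\theta_Q,\qquad\Xi_k:=\sum_{R\in\cD_k}\xi_R\one_R .
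\]
The mean is taken for Lebesgue measure in space and for the clock in time. Since $\dd\theta_Q$ is a multiple of $\omega_t(Q)\dd t$,
\begin{equation}\label{eq:xi}
|\xi_R|\le\fint_R\cM(\nabla u)\dd\omega,\qquad\|\Xi_k\|_\omega\le\|\cM(\nabla u)\|_\omega\lesssim\|\nabla u\|_\omega .
\end{equation}

\begin{prop}\label{prop:affine}
Let $u\in\cV$, $g\in\Lp^2_{\mathrm{loc}}(\R;\Lp^2(v))$ and $m\in\Z\cup\{\infty\}$. Suppose that
\[
\partial_t\big(v(u-g)\big)=\dv F,\qquad\cB:=\|\nabla u\|_\omega^2+\|F\|_{1/\omega}^2+[g]_m^2<\infty .
\]
Then there are smooth functions $u_k\in\cV$, for integers $k\le m$, such that
\begin{equation}\label{eq:A1}
\sum_{k\le m}\Big(2^{-k}\|u-u_k\|^2+2^k\|\partial_tu_k\|^2+\|\nabla u_k-\Xi_k\|_\omega^2\Big)\lesssim\cB .
\end{equation}
Moreover,
\begin{equation}\label{eq:A2}
\sum_{k\le m}\sum_{R\in\cD_k}\Big(\int_I|\xi_Q(t)-\xi_R|^2\omega_t(Q)\dd t+\sum_{R'\sim R}\omega(R)|\xi_R-\xi_{R'}|^2\Big)\lesssim\cB .
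\end{equation}
\end{prop}

\begin{proof}
All cylinders below have generation at most $m$. If $\ell$ is affine in $x$, then $|\ell|\ge\frac12\sup_Q|\ell|$ on a subcube of $Q$ of comparable size. As $v$ is doubling,
\begin{equation}\label{eq:aff}
\sup_{\Lambda Q}|\ell|+r_Q|\nabla\ell|\lesssim_\Lambda v(Q)^{-1/2}\|\ell\|_{v,Q}.
\end{equation}

\smallskip\noindent\textit{\textbf{Step 1:} approximation for the clocks.}
Let $R\in\cD$, and let $\Pi$ be the orthogonal projection of $\Lp^2(\varphi^Q\dd v)$ onto the affine functions. Put $p_0=1$ and $p_i=(x-x_Q)_i/r_Q$. By \eqref{eq:aff} on $\frac12Q$,
\begin{equation}\label{eq:Pi}
\|\Pi z\|_{v,3Q}\lesssim v(Q)^{-1/2}\sum_{i=0}^n\Big|\int z\,p_i\varphi^Q\dd v\Big|\lesssim\|z\|_{v,Q}.
\end{equation}
Define $\ell_R:=\Pi(u_{3I})$ and
\[
\beta_R^2:=\int_{3I}\Big(\|u(t)-\ell_R\|_{v,3Q}^2+\|u(t)-L_Qu(t)\|_{v,3Q}^2\Big)\dd\theta_Q(t).
\]
We claim that
\begin{equation}\label{eq:beta}
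\sum_R\beta_R^2\lesssim\cB .
\end{equation}
The terms involving $L_Q$ sum to $O(\|\nabla u\|_\omega^2)$, by Lemmas~\ref{lem:geom}(c) and~\ref{lem:slice}(d). For the others, put $z=u-g$ and write
\[
u(t)-\ell_R=(1-\Pi)\big(u(t)-L_Qu(t)\big)+\Pi\big(g(t)-g_{3I}\big)+\Pi\big(z(t)-z_{3I}\big).
\]
The first piece is controlled by the terms just treated. By Lemma~\ref{lem:trace}(a) and the bounded overlap of the sets $3R$ in each generation, the second piece contributes at most a constant times
\[
\sum_{k\le m}\iint_{|t-s|\le3\cdot2^k}\Big(\frac{|t-s|}{2^k}\Big)^\eta\frac{\|g(t)-g(s)\|_v^2}{|t-s|^2}\dd s\dd t\lesssim[g]_m^2 .
\]
For the third, write $\nabla(p_i\varphi^Q)=r_Q^{-1}|Q|\psi_Q^i$, where the components of $\psi^i$ are as in Lemma~\ref{lem:LP}. The equation gives $\frac{\mathrm d}{\mathrm dt}\int zp_i\varphi^Q\dd v=-r_Q^{-1}|Q|\int F\cdot\psi^i_Q\dd x$. By \eqref{eq:Pi} and the Cauchy--Schwarz inequality with the weight $V_Q$, for almost every $t\in3I$,
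\[
\|\Pi(z(t)-z_{3I})\|_{v,3Q}^2\lesssim\theta_Q(3I)\sum_i\int_{3I}\frac{|Q|^2}{\omega_s(Q)}\Big|\int F(s)\cdot\psi_Q^i\dd x\Big|^2\dd s .
\]
Here $\theta_Q(3I)\lesssim1$ and $|Q|^2/\omega_s(Q)\le\omega_s^{-1}(Q)$. Lemma~\ref{lem:geom}(c), and Lemma~\ref{lem:LP} for the weight $\omega_s^{-1}$, bound the total contribution by $C\|F\|_{1/\omega}^2$. This proves \eqref{eq:beta}.

\smallskip\noindent\textit{\textbf{Step 2:} neighbors and slopes.}
Let $R'$ be either the parent of $R$, or a cylinder of the same generation that touches $R$ and has $r_{Q'}\ge r_Q$. Then $R\subset3R'$ and $V_Q\approx V_{Q'}$. Averaging the triangle inequality over $I$ against $\theta_Q$ gives
\begin{equation}\label{eq:nb}
\|\ell_R-\ell_{R'}\|_{v,Q}\lesssim\beta_R+\beta_{R'} .
\end{equation}
If $R\sim R'$, the cylinders of their generation that meet the connected set $3R\cup3R'$ are bounded in number. They contain a chain of touching cylinders from $R$ to $R'$. By \eqref{eq:aff} and Lemma~\ref{lem:geom}(a), there are therefore numbers $\tilde\beta_R\ge\beta_R$ with $\sum_R\tilde\beta_R^2\lesssim\cB$ and
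\begin{equation}\label{eq:nb2}
\sup_Q|\ell_R-\ell_{R'}|+r_Q|\nabla\ell_R-\nabla\ell_{R'}|\lesssim v(Q)^{-1/2}\tilde\beta_R\qquad(R'\sim R).
\end{equation}
Apply \eqref{eq:aff} to $L_Qu(t)-\ell_R$. Together with Jensen's inequality, this gives
\begin{equation}\label{eq:slope}
\omega(R)|\xi_R-\nabla\ell_R|^2\le\int_I|\xi_Q(t)-\nabla\ell_R|^2\omega_t(Q)\dd t\lesssim\beta_R^2 .
\end{equation}
Since $\omega(R)\approx r_Q^2v(Q)$, estimates \eqref{eq:nb2} and \eqref{eq:slope} imply \eqref{eq:A2}.

\smallskip\noindent\textit{\textbf{Step 3:} return to Lebesgue measure in time.}
Put $\ell_k=\sum_{R\in\cD_k}\one_R\ell_R$. Let $Q_k(x,t)$ be the cube of the cylinder in $\cD_k$ that contains $(x,t)$. By \eqref{eq:beta},
\[
\sum_{k\le m}\iint V_{Q_k(x,t)}(t)\,|u-\ell_k|^2\dd\mu<\infty .
\]
By \eqref{W2} and Lemma~\ref{lem:geom}(b), $V_{Q_k(x,t)}(t)\to\infty$ almost everywhere as $k\to-\infty$. Hence $\ell_k\to u$ almost everywhere, and
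\[
2^{-k/2}\|u-\ell_k\|\le\sum_{j\le k}2^{(j-k)/2}\cdot2^{-j/2}\|\ell_j-\ell_{j-1}\| .
\]
On a cylinder of $\cD_{j-1}$, the function $\ell_j-\ell_{j-1}$ does not depend on $t$. So \eqref{eq:nb} gives $2^{-j}\|\ell_j-\ell_{j-1}\|^2\lesssim\sum_{R\in\cD_{j-1}\cup\cD_j}\beta_R^2$. Young's inequality yields $\sum_{k\le m}2^{-k}\|u-\ell_k\|^2\lesssim\cB$.

\smallskip\noindent\textit{\textbf{Step 4:} smoothing.}
By Lemma~\ref{lem:geom}(a), there is a smooth partition of unity $(\phi_R)_{R\in\cD_k}$ with $\phi_R\geq0$ supported in $3R$ and $r_Q|\nabla\phi_R|+2^k|\partial_t\phi_R|\lesssim1$. Put $u_k=\sum_R\phi_R\ell_R$. On $R$ we have $u_k-\ell_R=\sum_{R'\sim R}\phi_{R'}(\ell_{R'}-\ell_R)$. Thus, by \eqref{eq:nb2},
\[
|u_k-\ell_R|+2^k|\partial_tu_k|+r_Q|\nabla u_k-\nabla\ell_R|\lesssim v(Q)^{-1/2}\tilde\beta_R\quad\text{on }R .
\]
Combining this with Step~3 and \eqref{eq:slope} gives \eqref{eq:A1}. Finally, $u_k\in\cV$ by \eqref{eq:A1} and \eqref{eq:xi}.
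\end{proof}

\begin{cor}\label{cor:transfer}
In the situation of Proposition~\ref{prop:affine}, $u\in\En$ and $\|D_t^{1/2}u\|^2\lesssim\cB+2^{-m}\|u\|^2$, where $2^{-\infty}=0$. In particular $\dom(\cH)\subset\En$, and every $u=U_h(f,F)$ satisfies
\begin{equation}\label{eq:full}
h^{-1}\|u\|^2+\|\D u\|^2\lesssim h\|f\|^2+\|F\|_{1/\omega}^2 .
\end{equation}
\end{cor}

\begin{proof}
If $2^{k-1}<|s|\le2^k$ and $k\le m$, then $\|u(\cdot,\cdot+s)-u\|\le2\|u-u_k\|+2^k\|\partial_tu_k\|$. For $|s|>2^m$ we use the bound $2\|u\|$. Square, integrate against $s^{-2}\dd s$ and apply \eqref{eq:A1}. For \eqref{eq:full}, take $2^m\approx h$, let $g$ be a primitive in time of $f-u/h$, and use \eqref{eq:energy}.
\end{proof}

\section{The square root estimate: Proof of \ref{P1} of Theorem \ref{thm:main}}\label{s5}

We assume \eqref{D}.

\subsection{Principal part approximation}

\begin{prop}\label{prop:pp}
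For $u\in\En$, we have $\sum_k\|Z_ku-\gamma_k\cdot\Xi_k\|^2\lesssim\|\D u\|^2$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:affine} with $g=u$, $F=0$ and $m=\infty$. The function $u_k$ has data $(\partial_tu_k,0)$, so \eqref{eq:ident} gives
\[
Z_ku=Z_k(u-u_k)+2^{k/2}\E_{2^k}\partial_tu_k-\Theta_k\big(A(\nabla u_k-\Xi_k)\big)-\Theta_k(A\Xi_k).
\]
The first three terms are square summable by \eqref{eq:A1}. On $R\in\cD_k$, the last term differs from $\gamma_k\cdot\xi_R$ by $-\Theta_k(A(\Xi_k-\xi_R))$.

Let $\mathcal F_j(R)$ be the set of cylinders of $\cD_k$ that meet $3R^j$. By Lemma~\ref{lem:geom}(a), it has at most $C^{j+1}$ elements, and their $\omega$-measures agree up to a factor $C^{j+1}$. Also, each cylinder belongs to $\mathcal F_j(R)$ for at most $C^{j+1}$ cylinders $R$. Any two elements of $\mathcal F_j(R)$ are joined by a chain of touching elements. So \eqref{eq:OD} gives, with a larger $C$,
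\[
\|\one_R\Theta_k(A(\Xi_k-\xi_R))\|^2\lesssim_L\sum_{j\ge0}L^{-j}C^j\sum_{R'\in\mathcal F_j(R)}\ \sum_{R''\sim R'}\omega(R')|\xi_{R'}-\xi_{R''}|^2 .
\]
Take $L$ large, sum over $R$ and $k$, and use \eqref{eq:A2}.
\end{proof}

\subsection{The Carleson estimate}
The vectors $\xi_R$ need not form a martingale, because the clocks vary with $Q$. We therefore run the stopping time argument of \cite{AHLMT02} separately at each time, for the Lebesgue means $\xi_Q(t)$. Estimate \eqref{eq:A2} links these means to $\xi_R$.

\begin{prop}\label{prop:carleson}
For every $R_0\in\cD$, we have $\sum_{R\in\cD,\,R\subset R_0}a_R\lesssim\omega(R_0)$.
\end{prop}

\begin{proof}
\noindent\textit{\textbf{Step 1:} test functions.}
Fix a unit vector $e\in\C^n$. Let $\chi$ be a standard cutoff that equals $1$ on $R_0$ and is supported in $3R_0$. For $h=\eps|I_0|$ with $0<\eps<1$, put
\[
\Phi=\chi\,e\cdot(x-x_{Q_0}),\qquad b=\E_h\Phi,\qquad y=\Phi-b .
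\]
Since $\omega(3R_0)\approx\omega(R_0)\approx r_{Q_0}^2v(Q_0)$, we have
\[
|I_0|^{-1}\|\Phi\|^2+|I_0|\|\partial_t\Phi\|^2+\|\D\Phi\|^2\lesssim\omega(R_0).
\]
By \eqref{eq:ident} and \eqref{eq:full}, uniformly in $\eps$,
\begin{equation}\label{eq:test}
h^{-1}\|y\|^2+\|\D y\|^2+\|\D b\|^2\lesssim\omega(R_0).
\end{equation}
From now on $\xi_Q(t)$ and $\xi_R$ are formed from $b$. As $\nabla\Phi=e$ on $R_0$, Lemma~\ref{lem:trace}(b) gives
\[
\int_{I_0}|\xi_{Q_0}(t)-e|^2\omega_t(Q_0)\dd t\lesssim(\kappa+C_\kappa\eps)\,\omega(R_0).
\]
Fix $\kappa$ and then $\eps$ so that this integral is at most $\omega(R_0)/64$. We have $\cH b=y/h$ and $\|Z_kb\|\le2^{k/2}\|\cH b\|$, so $\sum_{2^k\le|I_0|}\|Z_kb\|^2\lesssim\omega(R_0)$. Proposition~\ref{prop:pp}, \eqref{eq:A2} and \eqref{eq:gamma} now give
\begin{equation}\label{eq:Tb}
\sum_{R\subset R_0}\frac1{\omega(R)}\int_I\|\one_R\,\gamma_k\cdot\xi_Q(t)\|^2\,\omega_t(Q)\dd t\lesssim\omega(R_0).
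\end{equation}
Here $k$ is the generation of $R$, and $\xi_Q(t)$ is a constant vector inside the norm.

\smallskip\noindent\textit{\textbf{Step 2:} stopping at a fixed time.}
Let $G$ be the set of $(x,t)\in R_0$ such that
\begin{equation}\label{eq:good}
\re(\xi_Q(t)\cdot\bar e)\ge\tfrac12\quad\text{and}\quad|\xi_Q(t)|\le C_2\qquad\text{for all dyadic $Q$ with }x\in Q\subset Q_0 .
\end{equation}
We show that $\omega(G)\ge c\,\omega(R_0)$ for suitable structural constants $C_2$ and $c\in(0,1)$.

By Step~1 and Chebyshev's inequality, at least half of the mass of $\omega_t(Q_0)\dd t$ on $I_0$ is carried by times $t$ such that
\[
|\xi_{Q_0}(t)-e|\le\tfrac14,\qquad\int_{\R^n}|\nabla b(t)|^2\dd\omega_t\le C_1\omega_t(Q_0).
\]
Fix such a time. Remove from $Q_0$ the maximal dyadic subcubes with $\re(\xi_Q(t)\cdot\bar e)<\frac12$, and call the remaining set $S_t$. Then
\[
\tfrac14|Q_0|\le\int_{S_t}|\nabla b(t)|\dd x\le\big(C_1\,\omega_t(Q_0)\,\omega_t^{-1}(S_t)\big)^{1/2}.
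\]
By \eqref{W1}, $\omega_t^{-1}(S_t)\gtrsim\omega_t^{-1}(Q_0)$. Applying \eqref{eq:Ainf} to $\omega_t^{-1}$ and then to $\omega_t$ gives $\omega_t(S_t)\ge4c\,\omega_t(Q_0)$ for some $c>0$. For large $C_2$, the set $\{\cM(\nabla b(t))>C_2\}$ has $\omega_t$-measure at most $2c\,\omega_t(Q_0)$. Integrating in $t$ proves the claim.

\smallskip\noindent\textit{\textbf{Step 3:} conclusion.}
Let $\Gamma_e=\{\gamma\in\C^n:|\gamma-|\gamma|\bar e|\le|\gamma|/(4C_2)\}$ and $a_R^e=\|\one_R\one_{\{\gamma_k\in\Gamma_e\}}\gamma_k\|^2$. If $\gamma\in\Gamma_e$, $R\subset R_0$ and $(x,t)\in G\cap R$, then $|\gamma\cdot\xi_Q(t)|\ge|\gamma|/4$ by \eqref{eq:good}. So \eqref{eq:Tb} implies
\[
\sum_{R\subset R_0}a_R^e\,\frac{\omega(G\cap R)}{\omega(R)}\lesssim\omega(R_0).
\]
Let $S$ run over the maximal cylinders of $\cD$ in $R_0$ with $\omega(G\cap S)<\frac c2\omega(S)$. Then $\sum_S\omega(S)\le\frac{1-c}{1-c/2}\,\omega(R_0)$. The sum of $a_R^e$ over those $R\subset R_0$ that lie in no $S$ is $O(\omega(R_0))$. Repeat the argument in each $S$, with the same $e$, and sum the geometric series. This gives $\sum_{R\subset R_0}a_R^e\lesssim\omega(R_0)$. A bounded number of the cones $\Gamma_e$ cover $\C^n$.
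\end{proof}

\subsection{Proof of Point \ref{P1}}
Let $u\in\En$. Proposition~\ref{prop:carleson}, Carleson's embedding theorem for the filtration $(\cD_k)$ and the measure $\omega$, and \eqref{eq:xi} give
\[
\sum_k\|\gamma_k\cdot\Xi_k\|^2\le\sum_Ra_R|\xi_R|^2\lesssim\|\cM(\nabla u)\|_\omega^2\lesssim\|\nabla u\|_\omega^2 .
\]
By Proposition~\ref{prop:pp} and \eqref{eq:mcintosh}, and by their versions for $\cH^\star$, $u$ belongs to the domains of both square roots and
\begin{equation}\label{eq:upper}
\|\sqrt\cH\,u\|+\|\sqrt{\cH^\star}\,u\|\lesssim\|\D u\| .
\end{equation}

For the converse, let $u\in\dom(\cH)\subset\En$. By \eqref{eq:upper},
\begin{equation}\label{eq:dual}
|\langle\cH u,\phi\rangle|=|\langle\sqrt\cH\,u,\sqrt{\cH^\star}\,\phi\rangle|\lesssim\|\sqrt\cH\,u\|\|\D\phi\|\qquad(\phi\in\En).
\end{equation}
The Riesz representation theorem provides $f_0$ and $F_0$ with $\|f_0\|+\|F_0\|_{1/\omega}\lesssim\|\sqrt\cH\,u\|$ and
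\[
\langle\cH u,\phi\rangle=\langle f_0,D_t^{1/2}\phi\rangle-\iint F_0\cdot\overline{\nabla\phi}\dd x\dd t .
\]
Using the unitary Fourier transform in time, define
\[
g(t)=\frac1{\sqrt{2\pi}}\int_\R\frac{e^{it\tau}-\one_{|\tau|<1}}{i\tau}\,|\tau|^{1/2}\widehat{f_0}(\tau)\dd\tau .
\]
The part $|\tau|<1$ converges absolutely, and the rest is an $\Lp^2$ Fourier integral. So $g\in\Lp^2_{\mathrm{loc}}(\R;\Lp^2(v))$, $\partial_tg=D_t^{1/2}f_0$ and $[g]_\infty^2=2\pi\|f_0\|^2$. Hence $\partial_t(v(u-g))=\dv(A\nabla u+F_0)$. Corollary~\ref{cor:transfer} with $m=\infty$, followed by accretivity and \eqref{eq:dual} with $\phi=u$, gives
\[
\|\D u\|^2\lesssim\|\sqrt\cH\,u\|^2+\|\nabla u\|_\omega^2\lesssim\|\sqrt\cH\,u\|^2+\|\sqrt\cH\,u\|\|\D u\| .
\]
Thus $\|\D u\|\lesssim\|\sqrt\cH\,u\|$. Since $\dom(\cH)$ is a core for $\sqrt\cH$ and $\En$ is complete, $\dom(\sqrt\cH)\subset\En$ and the estimate holds on all of $\dom(\sqrt\cH)$. The same argument applies to $\cH^\star$.\qed

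\section{Necessity of time doubling: Proof of \ref{P2} of Theorem \ref{thm:main}}\label{s6}

Here \eqref{D} is not assumed, and constants may depend on the constant in \ref{P2}. The second hypothesis in \ref{P2} implies the first, because $\nu\|\nabla u\|_\omega^2\le\|\sqrt\cH\,u\|\|\sqrt{\cH^\star}\,u\|$ on $\dom(\cH)$ and on $\dom(\cH^\star)$. So we assume the first.

\smallskip\noindent\textit{\textbf{Step 1:} a quadratic estimate.}
Let $(g_k)$ be a finite sequence in $\Lp^2_\mu$, and put $y=\sum_k2^{k/2}\E_{2^k}^\star g_k\in\dom(\cH^\star)$. By \eqref{eq:polar}, $\sum_k\langle\Theta_kF,g_k\rangle=-\iint F\cdot\overline{\nabla y}$. The hypothesis on $\cH^\star$ and the dual of \eqref{eq:mcintosh} give
\[
\|\nabla y\|_\omega^2\lesssim\Big\|\sum_k\psi(2^k\cH^\star)g_k\Big\|^2\lesssim\sum_k\|g_k\|^2 .
\]
Therefore
\begin{equation}\label{eq:QE}
\sum_k\|\Theta_kF\|^2\lesssim\|F\|_{1/\omega}^2 .
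\end{equation}

\smallskip\noindent\textit{\textbf{Step 2:} a clock cannot slow down abruptly.}
We claim that there is $L\ge1$ such that, for any choice of the origin of time,
\begin{equation}\label{eq:claim}
0<a<b,\quad\theta_Q((0,a))=1,\quad\theta_Q((a,2b))\le1\qquad\Longrightarrow\qquad b\le La .
\end{equation}
Since $v$ is doubling, a difference of two bump functions gives $\zeta\in\Cc(Q)$ with $\int\zeta\dd v=0$, $\|\zeta\|_v=1$ and $|\nabla\zeta|^2\lesssim r_Q^{-2}v(Q)^{-1}$. Let $\rho$ be the continuous function that equals $\theta_Q((0,t))$ on $[0,a]$, equals $1$ on $[a,b]$, is affine on $[b,2b]$ and vanishes outside $(0,2b)$. Put $\Phi=\zeta(x)\rho(t)$. Then $\|\nabla\Phi\|_\omega^2\lesssim\theta_Q((0,2b))\le2$.

For $\phi\in\Cc(\R^{n+1})$, Lemma~\ref{lem:slice}(a) gives
\[
\Big|\int_0^aV_Q(t)\int\zeta\bar\phi\dd v\dd t\Big|\lesssim\int_0^aV_Q(t)^{1/2}\Big(\int|\nabla\phi|^2\dd\omega_t\Big)^{1/2}\dd t\le\|\nabla\phi\|_\omega .
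\]
Hence $\one_{(0,a)}(t)\,v\,\partial_t\Phi=\dv F$ for some $F$ with $\|F\|_{1/\omega}\lesssim1$. So $\Phi$ has data $(f,F)$, where $f=-b^{-1}\zeta\one_{(b,2b)}$ and $\|f\|^2=1/b$. By \eqref{eq:ident} and \eqref{eq:QE},
\begin{equation}\label{eq:few}
\sum_{2^k\le b}\|Z_k\Phi\|^2\lesssim1 .
\end{equation}

A lower bound comes from causality. Let $h=2^k$ and $y=\E_h\Phi$. By Lemma~\ref{lem:chain}, the integrable function $\|y(t)\|_v^2$ is locally absolutely continuous, and
\[
\frac{\mathrm d}{\mathrm dt}\|y(t)\|_v^2\le\frac2h\re\int(\Phi-y)\bar y\dd v\le\frac{\rho(t)^2}{2h}.
\]
Thus $\|y(t)\|_v^2\le t_+/(2h)$. If $4a\le h\le b$, it follows that $\|\Phi(t)-y(t)\|_v\ge\frac12$ for $h/4<t<h/2$, and so $\|Z_k\Phi\|^2\ge\frac1{16}$. By \eqref{eq:few}, the number of $k$ with $4a\le2^k\le b$ is bounded. This proves \eqref{eq:claim}.

\smallskip\noindent\textit{\textbf{Step 3:} self-improvement.}
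Let $\theta_Q(I)\le1$ and $\eps=1/(4L)$. The interval of length $\eps|I|$ adjacent to $I$ on the left has $\theta_Q$-measure less than $1$. Otherwise we could shorten it from the left until its measure equals $1$, in contradiction with \eqref{eq:claim}. By time reversal and the hypothesis on $\cH$, the same is true on the right. Therefore $\theta_Q((1+2\eps)I)\le3$.

Choose $\Lambda$ with $3K\Lambda^{-\delta}\le1$. By \eqref{W2},
\[
\theta_Q(I)\le1\quad\Longrightarrow\quad\theta_{\Lambda Q}((1+2\eps)I)\le1 .
\]
Apply this $l$ times, where $(1+2\eps)^l\ge2$. We obtain $\theta_{\Lambda^lQ}(2I)\le1$, and then $\theta_Q(2I)\lesssim\Lambda^{lN}$ by \eqref{eq:V}. This is \eqref{D}.\qed

\section{Real coefficients: Proof of \ref{P3} of Theorem \ref{thm:main}}\label{s7}

We assume \eqref{D} and that $A$ is real. By Point~\ref{P1}, $\cR_\cH$ extends from the dense range of $T:=\sqrt\cH$ to a bounded operator on $\Lp^2_\mu$.

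By uniqueness, $\E_h$ preserves real functions. If $f\le c$ with $c\ge0$, then Lemma~\ref{lem:chain} with $W=1$ and $\Psi(z)=(\re z-c)_+$ gives $\E_hf\le c$. The same is true for $\E_h^\star$. So these operators are positive, and they are contractive for the norms of $\Lp^\infty$ and $\Lp^1_\mu$. By Kato's formula
\[
(\sigma+T)^{-1}=\frac1\pi\int_0^\infty\frac{\sqrt s}{\sigma^2+s}(s+\cH)^{-1}\dd s\qquad(\sigma>0),
\]
the operators $\sigma(\sigma+T)^{-1}$ have the same properties.

We first recall the obstacle decomposition \cite{OSS26,CJLL26}; see also \cite{BS73}. We include a proof because $T$ is not self-adjoint.

\begin{lem}\label{lem:obstacle}
Let $0\le f\in\Lp^1_\mu\cap\Lp^2_\mu$ and $\alpha,\sigma>0$. There are $u\in\En$ and $g$ such that
\[
(\sigma+T)u=f-g,\qquad u\ge0,\qquad0\le g\le\alpha,\qquad g=\alpha\text{ on }\{u>0\},\qquad\|g\|_1\le\|f\|_1 .
\]
\end{lem}

\begin{proof}
For $l\ge1$, the map $\mathcal S_lu=(\sigma+l+T)^{-1}(f+(lu-\alpha)_+)$ is an order-preserving strict contraction of the positive cone of $\Lp^1_\mu\cap\Lp^2_\mu$. Its fixed point $u_l$ solves $(\sigma+T)u_l=f-g_l$, where $g_l=\min(lu_l,\alpha)$. The bound $(\sigma+l)\|u_l\|_1\le\|f\|_1+l\|u_l\|_1-\|g_l\|_1$ gives $\|g_l\|_1\le\|f\|_1$, and hence $\|g_l\|^2\le\alpha\|f\|_1$.

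Since $g_l\le\min((l+1)u_l,\alpha)$, we have $\mathcal S_{l+1}u_l\le u_l$, and therefore $u_{l+1}\le u_l$. Let $u=\lim u_l$, and let $g$ be a weak limit point of $(g_l)$ in $\Lp^2_\mu$. Then $u=(\sigma+T)^{-1}(f-g)\in\En$. On $\{u>0\}$ we have $g_l\ge\min(lu,\alpha)\to\alpha$.
\end{proof}

Next we need a local bound for subsolutions. Its proof is a De Giorgi iteration in the clock of the cylinder and is given in Appendix~\ref{appB}.

\begin{lem}\label{lem:DG}
Let $R\in\cD$ and $\sigma\ge0$. Let $y$ be real with data $(f,F)$, and suppose that $F=A\nabla y$ and $f\le\sigma$ on $3R$. Then $y\le3\sigma|I|+Cv(Q)^{-1/2}\cN_R(y)$ almost everywhere on $R$.
\end{lem}

It follows that the diffusion cannot be trapped in a set of small density.

\begin{lem}\label{lem:escape}
There are structural constants $\eps,c_0\in(0,1)$ with the following property. If $R\in\cD$ and $\Omega$ is a measurable set with $\mu(\Omega\cap5R)\le c_0\mu(R)$, then for $\eps|I|\le h\le2\eps|I|$,
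\[
\E_h\one_{5R\setminus\Omega}\ge\tfrac12\quad\text{and}\quad\E_h^\star\one_{5R\setminus\Omega}\ge\tfrac12\qquad\text{almost everywhere on }R .
\]
\end{lem}

\begin{proof}
By time reversal it suffices to treat $\E_h$. Let $0\le\chi\le1$ be a standard cutoff that equals $1$ on $3R$ and is supported in $5R$. Put $y_1=\chi-\E_h\chi$ and $y_2=\E_h(\chi\one_\Omega)$. On $R$ we have $\E_h\one_{5R\setminus\Omega}\ge1-y_1-y_2$.

By \eqref{eq:ident} and \eqref{eq:full}, $h^{-1}\|y_1\|^2+\|\D y_1\|^2\lesssim v(Q)$. Lemma~\ref{lem:trace}(b) gives $\cN_R(y_1)^2\lesssim(\kappa+C_\kappa\eps)v(Q)$. On $3R$ we have $y_1\ge0$, and the data of $y_1$ reduce there to $(-y_1/h,A\nabla y_1)$. By Lemma~\ref{lem:DG} with $\sigma=0$, we can fix $\kappa$ and then $\eps$ so that $y_1\le\frac14$ on $R$.

Next, $\cH y_2\le1/h$, and \eqref{eq:full} gives $h^{-1}\|y_2\|^2+\|\D y_2\|^2\lesssim c_0\,\eps^{-1}v(Q)$. Partition $R$ into cylinders $R'\in\cD$ with $\eps|I|/48<|I'|\le\eps|I|/24$. They satisfy $v(Q')\gtrsim_\eps v(Q)$. Lemmas~\ref{lem:DG} and~\ref{lem:trace}(b) on $R'$ give $y_2\le\frac18+C_\eps c_0^{1/2}$. This is at most $\frac14$ for small $c_0$.
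\end{proof}

\begin{proof}[Proof of Point~\ref{P3} of Theorem~\ref{thm:main}]
By linearity and the Marcinkiewicz theorem, it suffices to show that $\mu\{|\cR_\cH f|>2\alpha\}\lesssim\|f\|_1/\alpha$ for nonzero $f\geq0$ in $\Lp^1_\mu\cap\Lp^2_\mu$.

\smallskip\noindent\textit{\textbf{Step 1:} decomposition.}
Since $T$ is injective and maximal accretive, $\sigma(\sigma+T)^{-1}f\to0$ in $\Lp^2_\mu$ as $\sigma\to0$. Choose $\sigma$ so that its squared norm is at most $\alpha\|f\|_1$, and apply Lemma~\ref{lem:obstacle}. Then $0\le u\le(\sigma+T)^{-1}f$, and
\[
\cR_\cH f=\D u+\cR_\cH(g+\sigma u),\qquad\|g+\sigma u\|^2\le4\alpha\|f\|_1 .
\]
Chebyshev's inequality handles the second term. The set $\Omega=\{u>0\}$ satisfies $\mu(\Omega)\le\|f\|_1/\alpha$, and $\nabla u=0$ almost everywhere outside $\Omega$. It remains to estimate $D_t^{1/2}u$.

\smallskip\noindent\textit{\textbf{Step 2:} the exceptional set.}
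Let $\mathcal W$ be the family of maximal $R\in\cD$ with $\mu(\Omega\cap5R)>c_0\mu(R)$. Every cylinder with this property lies in a maximal one, because $\mu(\Omega)<\infty$. By martingale convergence, $\mathcal W$ covers $\Omega$ up to a null set. Put $\Omega^*=\bigcup_{R\in\mathcal W}3R$.

If $R\in\mathcal W$, then by Lemma~\ref{lem:geom}(a) some cylinder $R'$ of the same generation meets $5R$ and satisfies $\mu(\Omega\cap R')\ge c_1\mu(R')$, with $c_1>0$ structural. Let $S\supset R'$ be maximal among the cylinders of $\cD$ with this last property. Then $3R\subset\Lambda R'\subset\Lambda S$ for a structural $\Lambda$. Distinct cylinders $S$ are disjoint, so $\mu(\Omega^*)\lesssim\sum_S\mu(S)\lesssim\mu(\Omega)$.

\smallskip\noindent\textit{\textbf{Step 3:} a Hardy-type inequality.}
We claim that
\begin{equation}\label{eq:hardy}
\sum_{R\in\mathcal W}|I|^{-1/2}\iint_Ru\dd\mu\lesssim\|f\|_1 .
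\end{equation}
The reproducing formula for $\psi$ gives $\pi Tu=\int_0^\infty(u-\E_hu)h^{-3/2}\dd h$, as an improper integral in $\Lp^2_\mu$. Outside $\Omega$ we have $u=0$ and $-Tu=g-f\le g$. By monotone convergence,
\[
\int_0^\infty\iint_{\Omega^c}\E_hu\dd\mu\,\frac{\mathrm dh}{h^{3/2}}\le\pi\|f\|_1 .
\]
For $R\in\mathcal W$, the parent $R^1$ satisfies the hypothesis of Lemma~\ref{lem:escape}. Thus, for $2\eps|I|\le h\le4\eps|I|$,
\[
\iint_{\Omega^c}\E_h(\one_Ru)\dd\mu\ge\langle\one_Ru,\E_h^\star\one_{5R^1\setminus\Omega}\rangle\ge\frac12\iint_Ru\dd\mu .
\]
Integrate in $h$ and sum over the disjoint cylinders $R$. Since $\E_h$ is positive, this gives \eqref{eq:hardy}.

\smallskip\noindent\textit{\textbf{Step 4:} the nonlocal term.}
Since $u\in\En$, Plancherel's theorem shows that $D_t^{1/2}u$ is a constant multiple of the $\Lp^2_\mu$ limit of $\int_{|t-s|>1/l}(u(x,t)-u(x,s))|t-s|^{-3/2}\dd s$ as $l\to\infty$. Hence, almost everywhere outside $\Omega^*$,
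\[
|D_t^{1/2}u(x,t)|\lesssim\int_\R\frac{u(x,s)}{|t-s|^{3/2}}\dd s .
\]
If $(x,s)\in R\in\mathcal W$ and $(x,t)\notin\Omega^*$, then $|t-s|\ge|I|$. Fubini's theorem and \eqref{eq:hardy} give $\iint_{(\Omega^*)^c}|D_t^{1/2}u|\dd\mu\lesssim\|f\|_1$. With Steps~1 and~2, this yields $\mu\{|\D u|>\alpha\}\lesssim\|f\|_1/\alpha$.
\end{proof}

\section{Reverse inequalities: Proof of Corollary \ref{cor:reverse}}\label{s8}

Let $u\in\Cc(\R^{n+1})$ and $y\in\dom(\cH^\star)\subset\En$, and put $\phi=\sqrt{\cH^\star}\,y$. Write $\partial_t=D_t^{1/2}H_tD_t^{1/2}$. The equation for $y$ gives
\[
\langle\sqrt\cH\,u,\phi\rangle=\langle u,\cH^\star y\rangle=\Big\langle\big((v\omega)^{-1/2}A\nabla u,\;H_tD_t^{1/2}u\big),\;\cR_{\cH^\star}\phi\Big\rangle .
\]
These functions $\phi$ are dense in $\Lp^2_\mu$, so the outer terms agree for all $\phi\in\Lp^2_\mu$. Take $\phi\in\Lp^2_\mu\cap\Lp^{p'}_\mu$. Since $v$ does not depend on $t$, $H_t$ is bounded on $\Lp^p_\mu$. By \eqref{eq:ell} and Point~\ref{P3} for $\cH^\star$, the right-hand side is $O(\|\D u\|_{\Lp^p_\mu}\|\phi\|_{\Lp^{p'}_\mu})$.\qed

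\section{Final comments and open questions}\label{s9}

\noindent\textit{\textbf{1- One operator at a time.}}
Point~\ref{P2} uses both $\cH$ and $\cH^\star$. In Section~\ref{s6}, the bound for $\nabla\cH^{-1/2}$ rules out an abrupt increase of the weight, and the bound for the adjoint rules out an abrupt decrease. We do not know whether the forward half of \eqref{D} is enough for the boundedness of $\cR_\cH$.

\smallskip\noindent\textit{\textbf{2- The spatial hypotheses.}}
Our characterization holds within the class \eqref{W1}--\eqref{W2}, and we do not claim that these two conditions are necessary. In particular, for $v=1$ and $n\ge3$, it does not cover all weights that are uniformly $A_2$ in space.

\smallskip\noindent\textit{\textbf{3- Other exponents.}}
We have not treated $p>2$, or complex coefficients for $p\ne2$. It would be natural to adapt the extrapolation arguments of \cite{BEK26,Baa26} to the cylinders $\cD$.

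\appendix

\section{Proof of Lemma \ref{lem:chain}}\label{appA}

We regularize in space only. Let $(\zeta_Q)$ be a smooth partition of unity indexed by the dyadic cubes of side $2^{-j}$, with $\one_Q\lesssim\zeta_Q\le\one_{3Q}$ and $|\nabla\zeta_Q|\lesssim2^j$. Put
\[
S_jz=\sum_Q\zeta_Q\,\frac{\int z\zeta_Q\dd v}{\int\zeta_Q\dd v}.
\]
These operators have symmetric nonnegative kernels and fix constants, so they are self-adjoint contractions on $\Lp^2_\mu$. They converge strongly to the identity, as one checks on continuous functions with compact support. Lemma~\ref{lem:slice}(a), applied on the cubes $5Q$, gives
\begin{equation}\label{eq:Sj}
\|\nabla S_jz\|_\omega+2^j\|S_jz-z\|_\omega\lesssim\|\nabla z\|_\omega\qquad(z\in\cV).
\end{equation}

Let $W\in\Cc(\R^{n+1})$ and $y_j=W\Psi(S_ju)$. By the equation, the coefficients $\int u(t)\zeta_Q\dd v$ are locally absolutely continuous, with derivatives $\int f\zeta_Q\dd v-\int F\cdot\nabla\zeta_Q\dd x$. Only finitely many of them matter on the support of $W$. Integrating the time derivative of $\frac12\int W|\Psi(S_ju)|^2\dd v$ over $\R$, we find
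\[
\frac12\iint\partial_tW\,|\Psi(S_ju)|^2\dd\mu+\re\langle f,S_jy_j\rangle=\re\iint F\cdot\overline{\nabla S_jy_j}\dd x\dd t .
\]
By Lemma~\ref{lem:local}, $u$ is locally in $\Lp^2(\omega)$. So \eqref{eq:Sj} shows that $(S_jy_j)$ is bounded in $\cV$. This sequence converges to $W\Psi(u)$ in $\Lp^2_\mu$, hence weakly in $\cV$. Passing to the limit proves the lemma for such $W$.

Next let $\rho\in\Cc(\R)$ be supported in an interval $I$. Take $W=\varphi^Q(x)\rho(t)$, where $Q$ is centered at the origin and $r_Q\to\infty$. The term containing $\nabla\varphi^Q$ is at most a constant times
\[
\|\one_{(Q\setminus\frac12Q)\times I}F\|_{1/\omega}\cdot r_Q^{-1}\|\one_{Q\times I}u\|_\omega .
\]
The first factor tends to $0$. The second stays bounded by Lemma~\ref{lem:local}, because $\theta_Q(I)\to0$. This proves the lemma for $W=\rho(t)$. Finally, for $W=1$, use $\rho(t/l)$ with $\rho(0)=1$ and let $l\to\infty$.\qed

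\section{Proof of Lemma \ref{lem:DG}}\label{appB}

Let $t_0=\inf3I$. Subtract from $y$ a test function that equals $\sigma(t-t_0)$ on $3R$. This reduces the lemma to the case $\sigma=0$, provided we prove that case with $\cN_R(y_+)$ in place of $\cN_R(y)$.

Choose $t_i\uparrow\inf I$ with $\theta_Q((t_i,t_{i+1}))=2^{-i-1}\theta_Q((t_0,\inf I))$. This quantity is comparable to $2^{-i}$ by Lemma~\ref{lem:doubling}. For $c>0$ and $i\ge0$, put
\begin{gather*}
Q_i=(1+2^{1-i})Q,\qquad R_i=Q_i\times(t_i,\sup I),\qquad c_i=c(1-2^{-i}),\\
\mathrm d\varrho=v(Q)^{-1}(V_Qv+r_Q^{-2}\omega)\dd x\dd t,\qquad Y_i=\iint_{R_i}(y-c_i)_+^2\dd\varrho .
\end{gather*}
Let $z=(y-c_{i+1})_+$. Let $\zeta$ be a cutoff in $Q_i$ that equals $1$ on $Q_{i+1}$, with $|\nabla\zeta|\lesssim2^i/r_Q$. By Lemma~\ref{lem:chain}, $\int\zeta^2z^2\dd v$ is absolutely continuous on $3I$, and
\[
\frac{\mathrm d}{\mathrm dt}\int\zeta^2z^2\dd v+\nu\int\zeta^2|\nabla z|^2\dd\omega_t\le C\int|\nabla\zeta|^2z^2\dd\omega_t .
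\]
Multiply by $\min\{1,\theta_Q((t_i,t))/\theta_Q((t_i,t_{i+1}))\}$ and integrate from $t_i$. Let $X(t)$ and $G(t)$ be the quantities of Lemma~\ref{lem:slice} for $z(t)$ and $P=Q_{i+1}$, and let $J=(t_{i+1},\sup I)$. We obtain
\[
\operatorname*{ess\,sup}_JX^2+\int_JG^2\dd\theta_Q\lesssim4^iY_i .
\]
Choose $p\in(2,q]$ with $p(1-\lambda)\le2$. Since $\mathrm d\varrho=\big(\frac v{v(Q)}+\frac{\omega_t}{\omega_t(Q)}\big)\dd x\dd\theta_Q(t)$, Lemma~\ref{lem:slice}(b) gives
\[
\iint_{R_{i+1}}z^p\dd\varrho\lesssim\int_JX^{p-2}(X+G)^2\dd\theta_Q\lesssim(4^iY_i)^{p/2}.
\]
Moreover, $\varrho(R_{i+1}\cap\{z>0\})\le4^{i+1}Y_i/c^2$. By H\"older's inequality,
\[
Y_{i+1}\lesssim16^i\,Y_i\,(Y_i/c^2)^{1-2/p}.
\]
Hence $Y_i\to0$ whenever $c^2\ge CY_0$, with $C$ large, and then $y\le c$ on $R$. As $Y_0\le\cN_R(y_+)^2/v(Q)$, the lemma follows.\qed

\end{document}
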